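\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Joint Local Limit Theorem for All Subgraph Counts\\ on up to $c\sqrt{\log n}$ Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

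\begin{abstract}
We prove a joint local limit theorem for the numbers of copies in $G(n,p)$ of all connected graphs on at most $k$ vertices, where for fixed $p$ we may take $k$ as large as $c\sqrt{\log n}$. The random vector then has $n^{\Omega(1)}$ coordinates, and we determine its law up to an $\ell^1$ error of $n^{-1/2+\epsilon}$. Such a theorem was known for fixed $k$. Our range of $k$ is optimal up to the constant $c$. We also find a sharp transition beyond this range: the fraction of the entropy of $G(n,p)$ carried by the counts passes from $0$ to $1$ at $k=2\sqrt{\log_2 n}+\frac12\log_2\log_2 n+O(1)$.
\end{abstract}

\section{Introduction}

We study the exact joint distribution of all small subgraph counts of the random graph $G=G(n,p)$. Let $\cC$ be the set of isomorphism classes of connected graphs with between $2$ and $k$ vertices. Let $X_F$ be the number of copies of $F$ in $G$, and put $X:=(X_F)_{F\in\cC}$. Knowing $X$ is equivalent to knowing the \emph{$k$-deck} of $G$, the multiset of its unlabelled $k$-vertex induced subgraphs. So $X$ determines the count of every graph on at most $k$ vertices, connected or not, induced or not.

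The coordinates of $X$ are strongly correlated, and a Gaussian appears only after a change of variables. Let $x_e$ be the indicator of the edge $e$, let $N_F$ be the number of copies of $F$ in $K_n$, and define
$$W_F:=\frac1{\sqrt{N_F}}\sum_{S\cong F}\ \prod_{e\in S}\frac{x_e-p}{\sqrt{p(1-p)}},\qquad h_F:=\frac{1}{\sqrt{N_F\,(p(1-p))^{e(F)}}},$$
where $S$ runs over the copies of $F$ in $K_n$. Order $\cC$ by number of vertices and then by number of edges. As we recall in Section \ref{propsection}, the vector $W=(W_F)_{F\in\cC}$ equals $w(X)$ for a triangular polynomial map $w$:
\begin{equation}\label{triangular}
w_F(z)=h_Fz_F+(\text{a polynomial in the earlier coordinates of }z).
\end{equation}
With $\cN(u):=e^{-u^2/2}/\sqrt{2\pi}$, the Gaussian prediction for $\Pr[X=z]$ is therefore
$$\nu(z):=\prod_{F\in\cC}h_F\,\cN(w_F(z)).$$
We determine, up to a constant factor, how large $k$ can be before this prediction fails.

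\subsection{History}

Ruci\'nski \cite{Ruc} characterized when the count of a fixed graph is asymptotically normal. The variables $W_F$ are normalized versions of the graph factors of Janson, and any fixed number of them converge to independent Gaussians \cite{JN,Jan}.

For fixed $p$, the local theory began with the theorem of Gilmer and Kopparty \cite{GK} for triangles. Berkowitz \cite{Ber16} made it quantitative, with $\ell^1$ error $n^{-1/2+\epsilon}$, and obtained partial characteristic function bounds for general graph statistics. That paper is our starting point. Berkowitz \cite{Ber18} then treated fixed cliques, and Sah and Sawhney \cite{SS} treated every fixed connected graph. For triangles and fixed cliques in sparse random graphs see \cite{RR,AM,CHZ}.

The closest earlier result is the joint local limit theorem of Sah, Sawhney and Zhu \cite{SSZ}, from which the formula for $\nu$ is taken. For fixed $k$ and $p$ they proved that $|\Pr[X=z]-\nu(z)|=O(n^{-1/2+\epsilon}\prod_F h_F)$, and likewise for any fixed downwards closed family in place of $\cC$. Their implied constant depends on the family. Earlier, Kolaitis and Kopparty \cite{KK} had shown that for fixed $k$ the vector $X$ is equidistributed modulo a fixed prime.

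Growing $k$ has been studied in graph reconstruction, beginning with M\"uller \cite{Mul}. Demidovich, Panichkin and Zhukovskii \cite{DPZ} showed that with high probability $G(n,1/2)$ is determined by its $k$-deck if $k\ge 2\log_2n+11$, and is not if $k\le2\sqrt{\log_2n}$.

\subsection{Our Results}

Throughout, $\lambda:=\min(p,1-p)$. In our main theorem both $k$ and $p$ may depend on $n$.

\begin{thm}\label{main}
For every $\epsilon>0$ there is $c>0$ such that whenever $k\ge2$ and $k^2\log(1/\lambda)\le c\log n$,
$$\sum_{z\in\Z^{\cC}}\big|\Pr[X=z]-\nu(z)\big|\le n^{-1/2+\epsilon}.$$
\end{thm}

For fixed $p$ this allows $k$ of order $\sqrt{\log n}$, and then $|\cC|=n^{\Omega(1)}$. Thus the error known for the triangle count holds for polynomially many counts at once. A bound in $\ell^1$ passes to every function of $X$, so the theorem describes the law of every statistic of the $k$-deck. We prove a finer statement, Theorem \ref{slice}, which also covers $G(n,m)$ and contains the pointwise estimate of \cite{SSZ} for the family $\cC$.

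The order $\sqrt{\log n}$ is best possible: for some $k=(2+o(1))\sqrt{\log_2n}$ the sum in Theorem \ref{main} is at least $1-o(1)$ (Proposition \ref{fail}). At that point $G$ no longer has enough randomness to supply all the counts. Our second theorem locates precisely where the counts use up this randomness. Write $\Ent$ for Shannon entropy.

\begin{thm}\label{entropy}
Fix $p\in(0,1)$, and let $k_*:=2\sqrt{\log_2n}+\frac12\log_2\log_2n$. Then
$$\frac{\Ent(X)}{\Ent(G)}\to\begin{cases}0&\text{if }k-k_*\to-\infty,\\ 1&\text{if }k-k_*\to+\infty.\end{cases}$$
Moreover, if $k=(\alpha+o(1))\sqrt{\log_2n}$ for a fixed $\alpha\in(0,2]$, then $\Ent(X)=n^{\alpha^2/2+o(1)}$.
\end{thm}

In particular, taking $p=1/2$, the $n$-vertex graphs have $2^{(1-o(1))\binom n2}$ different $k$-decks once $k-k_*\to\infty$. The upper bounds on $\Ent(X)$ are elementary counting (compare \cite{DPZ}), and the content of the theorem lies in the lower bounds. We do not determine the best constant $c$ in Theorem \ref{main}, and Theorem \ref{entropy} does not assert that $X$ determines $G$ exactly.

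The main difficulty in Theorem \ref{main} is that Fourier inversion in dimension $n^{\Omega(1)}$ needs characteristic function bounds of size $\exp(-n^{\Omega(1)})$. Hypercontractive tail bounds for polynomials of degree $\binom k2$ are far too weak to give this. We separate the two tasks. We sample two independent random graphs, and build $G$ by letting a small number of fair coins choose between them on certain bundles of edges. The bundles come in all dyadic sizes, so that they can detect frequencies of every magnitude. There are so few coins that, outside a single event of polynomially small probability, the error terms are bounded for \emph{every} frequency and \emph{every} outcome of the coins. We discard this event once, at a small cost in $\ell^1$, and what remains has an exponentially small characteristic function.

Several tools are borrowed. Decoupling by repeated Cauchy--Schwarz, followed by a Taylor expansion of the error term, comes from \cite{Ber18} and was developed in \cite{SS,SSZ}. The use of many disjoint gadgets is in the spirit of \cite{KK}. Low frequencies are handled by Stein's method, as in \cite{SSZ}.

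\subsection{Organization of this Paper}

Section \ref{prelim} fixes notation and collects standard tools. Section \ref{mainsection} deduces Theorem \ref{main} from three lemmas. The first lemma is proved in Section \ref{propsection} and the other two in Section \ref{chfsection}. Section \ref{largesection} treats larger $k$ and proves Theorem \ref{entropy}.

\section{Preliminaries and Notation}\label{prelim}

\subsection{$p$-Biased Fourier Basis}

We identify a graph without isolated vertices with its edge set. For $S\subset\binom{[n]}2$ put
$$x^S:=\prod_{e\in S}x_e,\qquad \chi_e:=\frac{x_e-p}{\sqrt{p(1-p)}},\qquad \chi_S:=\prod_{e\in S}\chi_e.$$
The $\chi_S$ are orthonormal, and hence so are the $W_F$. Also $\lambda\le\chi_e^2\le1/\lambda$.

Let $M:=|\cC|$. For $t\in\R^{\cC}$ we write $|t|$ for the Euclidean norm, and $t^{(j)}$ for the part of $t$ indexed by graphs with exactly $j$ vertices. We write $Z$ for a standard Gaussian vector in $\R^\cC$, independent of everything else.

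\subsection{Parameters}\label{params}

These conventions hold through Section \ref{chfsection}. Fix $\epsilon\in(0,1/2)$ and an integer $\ell\ge1$; Theorem \ref{main} needs only $\ell=1$. Let $M_\ell$ be the number of connected graphs with between $2$ and $\ell$ vertices, so that $M_1=0$. Put
$$\delta:=\frac{\epsilon}{100(M_\ell+1)},\qquad L:=\lceil n^\delta\rceil,\qquad \beta:=\ell M_\ell+1,\qquad q:=\frac{20(\beta+1)}{\delta},\qquad B:=\lambda^{-k^2}.$$
We write $u\lesssim v$ if $u\le B^Cv$ for a constant $C$ depending only on $\epsilon$ and $\ell$. For example, $M$, $2^{k^2}$ and $(4k)^{4k}$ are all $\lesssim1$.

Our hypothesis says that $B\le n^c$. We choose $c$ last, so small that each of the finitely many factors $B^C$ in the proof is at most $L^{1/100}$. Since $B\ge16$, a small $c$ also forces $n$ to be large.

\subsection{Ingredients for the Proof}

\paragraph{Hypercontractivity.} A polynomial $P$ of degree at most $d$ in independent $p$-biased bits satisfies $\|P\|_q\le(q/\lambda)^{d/2}\|P\|_2$ \cite[Theorem 10.21]{OD}. So
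\begin{equation}\label{hyper}
\|P\|_q\lesssim\|P\|_2\qquad\text{if }\deg P\le k^2.
\end{equation}
By Markov's inequality and the choice of $q$, for any random variable $P$ and any $\rho>0$,
\begin{equation}\label{markov}
\|P\|_q\lesssim\rho\quad\Longrightarrow\quad\Pr\big[|P|>L^{1/10}\rho\big]\le n^{-\beta-1}.
\end{equation}

\paragraph{Decoupling.} Let $Y_1,\dots,Y_d$ be independent random vectors, let $Y_j^0,Y_j^1$ be independent copies of $Y_j$, and let $\phi$ be a real function. Then $d$ applications of Cauchy--Schwarz give
\begin{equation}\label{decouple}
\big|\E e^{i\phi(Y_1,\dots,Y_d)}\big|^{2^d}\le\E e^{i\Delta\phi},\qquad \Delta\phi:=\sum_{\omega\in\{0,1\}^d}(-1)^{\omega_1+\dots+\omega_d}\phi(Y_1^{\omega_1},\dots,Y_d^{\omega_d}).
\end{equation}

\paragraph{Band-limited functions.} The Fej\'er kernel $K_a(u):=(1-\cos au)/(\pi au^2)$ is nonnegative and has Fourier transform $(1-|t|/a)_+$. By Poisson summation,
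\begin{equation}\label{poisson}
b\sum_{m\in\Z}K_a(u+mb)=1\qquad\text{for all $u\in\R$ and }0<b\le2\pi/a.
\end{equation}
Bernstein's inequality states that $\|f'\|_\infty\le a\|f\|_\infty$ if $f$ is bounded and its Fourier transform is supported in $[-a,a]$.

\section{Main Results}\label{mainsection}

We prove the following theorem, which is pointwise in the counts of graphs with at most $\ell$ vertices and $\ell^1$ in the others. Theorem \ref{main} is the case $\ell=1$.

\begin{thm}\label{slice}
For every $\epsilon>0$ and $\ell\ge1$ there is $c>0$ such that the following holds whenever $k\ge\max(2,\ell)$ and $k^2\log(1/\lambda)\le c\log n$. Prescribe integer values for the coordinates $z_F$ with $v(F)\le\ell$, and let $\Lambda\subset\Z^\cC$ be the set of vectors taking these values. Then
$$\sum_{z\in\Lambda}\big|\Pr[X=z]-\nu(z)\big|\le n^{-1/2+\epsilon}h_*,\qquad\text{where }h_*:=\prod_{F\in\cC:\ v(F)\le\ell}h_F.$$
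\end{thm}

\subsection{Three Lemmas}

For $t\in\R^\cC$, expand $t^{(j)}\cdot W^{(j)}$ in the monomials $x^S$. By symmetry, the coefficient of $x^S$ depends only on the isomorphism class of $S$. If this class is a connected graph $F$ with exactly $j$ vertices, call the coefficient $\alpha_F(t)$. Define
$$\cD:=\{t\in\R^\cC:\ |\alpha_F(t)|\le\pi\text{ for all }F\in\cC\},\qquad h:=\prod_{F\in\cC}h_F.$$
The set $w(\Z^\cC)$ need not be a lattice, but it still admits an inversion formula.

\begin{lem}\label{lattice}
The set $\cD$ has volume $(2\pi)^M/h$. For every event $\cE$ and every $z\in\Z^\cC$,
$$\Pr[X=z,\ \cE]=\frac h{(2\pi)^M}\int_\cD e^{-it\cdot w(z)}\E\big[1_\cE e^{it\cdot W}\big]\,dt.$$
Moreover $n^{-v(F)/2}\le h_F\lesssim n^{-v(F)/2}$, and for $2\le j\le k$,
\begin{equation}\label{norms}
n^{-j/2}|t^{(j)}|\lesssim\max_{v(F)=j}|\alpha_F(t)|\lesssim n^{-j/2}|t^{(j)}|.
\end{equation}
\end{lem}

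The next lemma handles low frequencies.

\begin{lem}\label{low}
Let $f:\R^\cC\to\R$ be smooth and bounded, with bounded gradient, and suppose that all its second and third partial derivatives are at most $1$ in absolute value. Then $|\E f(W)-\E f(Z)|\lesssim n^{-1/2}$.
\end{lem}

The main work is the bound at high frequencies.

\begin{lem}\label{high}
On a suitable probability space carrying $G$ there is an event $\cE$ with $\Pr[\cE^c]\le n^{-\beta}$ such that
$$\big|\E\big[1_\cE e^{it\cdot W}\big]\big|\le e^{-\sqrt L}\qquad\text{for all $t\in\cD$ with }|t|\ge L^{14}.$$
\end{lem}

\subsection{Local Limit Theorem for $X$}

\begin{proof}[Proof of Theorem \ref{slice}]
By \eqref{triangular}, when the earlier coordinates of $z$ are fixed, $w_F(z)$ runs through a coset of $h_F\Z$. So sums over $z$ can be bounded one coordinate at a time, from the last to the first.

Let $\Omega:=\{z\in\Lambda:\|w(z)\|_\infty\le n^k\}$. Then $|\Omega|\le n^{2kM}\le\exp(L^{1/4})$. We always have $|W_F|\le n^{k/2}B\le n^k$, so $X$ never lies in $\Lambda\setminus\Omega$. Also
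$$\sum_{z\in\Lambda\setminus\Omega}\nu(z)\le e^{-n^{2k}/4}\sum_{z\in\Z^\cC}\prod_{F}\frac{h_F}{\sqrt{2\pi}}e^{-w_F(z)^2/4}\le 3^Me^{-n^{2k}/4}\le e^{-n}.$$

We now smooth at scale $L^{-15}$. Let
$$\psi:=\frac{LK_{L^{15}}-K_{L^{14}}}{L-1},\qquad\Psi(u):=\prod_{F\in\cC}\psi(u_F).$$
The transform $\hat\psi$ takes values in $[0,1]$, equals $1$ on $[-L^{14},L^{14}]$, and vanishes outside $[-L^{15},L^{15}]$. From this and \eqref{poisson},
\begin{equation}\label{kernel}
\|\psi\|_\infty\le L^{15},\qquad h_F\sum_{m\in\Z}|\psi(u+mh_F)|\le\frac{L+1}{L-1}.
\end{equation}
By \eqref{norms}, the support of $\hat\Psi$ lies in $\cD$. So Lemma \ref{lattice}, applied with the event $\cE$ of Lemma \ref{high}, gives
$$\Pr[X=z,\ \cE]-h\E\big[1_\cE\Psi(w(z)-W)\big]=\frac h{(2\pi)^M}\int_\cD(1-\hat\Psi(t))\,e^{-it\cdot w(z)}\E\big[1_\cE e^{it\cdot W}\big]\,dt.$$
The integrand vanishes for $|t|\le L^{14}$, so the right side has absolute value at most $e^{-\sqrt L}$. In the same way, ordinary Fourier inversion gives
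$$\big|\nu(z)-h\E\Psi(w(z)-Z)\big|\le\frac h{(2\pi)^M}\int_{|t|\ge L^{14}}e^{-|t|^2/2}\,dt\le e^{-L^{28}/4}.$$

Let $\sigma_z$ be the sign of $\Pr[X=z]-\nu(z)$, and define
$$f(u):=h\sum_{z\in\Omega}\sigma_z\Psi(w(z)-u).$$
Summing the last two estimates over $\Omega$, and using $e^{-n}+2|\Omega|e^{-\sqrt L}\le n^{-\beta}$, we obtain
\begin{equation}\label{reduce}
\sum_{z\in\Lambda}\big|\Pr[X=z]-\nu(z)\big|\le|\E f(W)-\E f(Z)|+n^{-\beta}(2+\|f\|_\infty).
\end{equation}
Apply the second bound in \eqref{kernel} to the free coordinates and the first to the prescribed ones. This gives
$$\|f\|_\infty\le\Big(\frac{L+1}{L-1}\Big)^ML^{15M_\ell}h_*\le2L^{15M_\ell}h_*.$$
By Bernstein's inequality, the partial derivatives of $f$ of order at most three are bounded by $L^{45}\|f\|_\infty$. Also $n^{-\beta}\le h_*/n$. By Lemma \ref{low}, the right side of \eqref{reduce} is therefore at most $L^{46+15M_\ell}n^{-1/2}h_*\le n^{-1/2+\epsilon}h_*$.
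\end{proof}

\subsection{Consequences}

Taking $\ell=k$ recovers the pointwise estimate of \cite{SSZ} for the family $\cC$, and extends it to polynomially small $p$. Taking $\ell=2$ gives the theorem for the uniform model.

\begin{cor}
Let $p=m/\binom n2$. For every $\epsilon>0$ there is $c>0$ such that if $k\ge2$ and $k^2\log(1/\lambda)\le c\log n$, then in $G(n,m)$
$$\sum_{z:\ z_{K_2}=m}\Big|\Pr[X=z]-\prod_{F\in\cC\setminus\{K_2\}}h_F\,\cN(w_F(z))\Big|=O(n^{-1/2+\epsilon}).$$
\end{cor}

\begin{proof}
We may assume $\epsilon<1/2$. Apply Theorem \ref{slice} with $\ell=2$, and divide by the probability that $G(n,p)$ has $m$ edges. By the case $k=\ell=2$, this probability is $h_{K_2}(\cN(0)+O(n^{-1/2+\epsilon}))$.
\end{proof}

We can also count the graphs that share a typical deck.

\begin{cor}
There is $c>0$ such that the following holds for $2\le k\le c\sqrt{\log n}$, with $\nu$ defined for $p=1/2$. For all but a fraction $n^{-1/5}$ of the graphs $G$ on $[n]$, the number of graphs on $[n]$ with the same $k$-deck as $G$ is $(1+O(n^{-1/4}))\,2^{\binom n2}\nu(X(G))$.
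\end{cor}

\begin{proof}
Let $\mu(z):=\Pr[X=z]$. Theorem \ref{main} with $\epsilon=1/20$ gives $\E|1-\nu(X)/\mu(X)|\le n^{-9/20}$. Now apply Markov's inequality.
\end{proof}

\section{Properties of the Subgraph Counting Functions}\label{propsection}

\subsection{The Change of Variables}

The following construction of $w$ is classical; see \cite{Whi} and \cite[Section 2]{SSZ}. Let $H$ be a graph without isolated vertices. If $H$ is a disjoint union of $H_1$ and $H_2$, then counting pairs of copies by their union writes $X_{H_1}X_{H_2}$ as a positive multiple of $X_H$ plus a combination of counts of graphs with fewer vertices. By induction, the count of a disconnected $H$ is a polynomial in the counts of connected graphs with fewer than $v(H)$ vertices.

Expanding in monomials shows that $W_F$ is a constant plus a linear combination of the $X_H$ with $H\subset F$. The coefficient of $X_F$ is $h_F$. Substituting for the disconnected counts gives $W=w(X)$, where
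\begin{equation}\label{blocks}
w^{(j)}(z)=A_jz^{(j)}+P_j(z^{(2)},\dots,z^{(j-1)}).
\end{equation}
Here $P_j$ is a polynomial map and $A_j$ is a triangular matrix with diagonal entries $h_F$. This proves \eqref{triangular}. By definition, $(\alpha_F(t))_{v(F)=j}=A_j^{\mathsf T}t^{(j)}$.

\begin{proof}[Proof of Lemma \ref{lattice}]
The set $\cD$ is the product over $j$ of the parallelepipeds $\|A_j^{\mathsf T}t^{(j)}\|_\infty\le\pi$, so its volume is $(2\pi)^M/h$. Let $z\ne z'$ be integer vectors, and let $j$ be least with $z^{(j)}\neq z'^{(j)}$. By \eqref{blocks}, $w^{(j)}(z')-w^{(j)}(z)=A_j(z'-z)^{(j)}$. Hence the integral of $e^{it\cdot(w(z')-w(z))}$ over the $j$th parallelepiped vanishes. So the average of this function over $\cD$ is the indicator of $z'=z$. Put $z'=X$, multiply by $1_\cE$ and take expectations to get the inversion formula.

The bounds on $h_F$ follow from $\binom n{v(F)}\le N_F\le n^{v(F)}$. For a connected graph $S$ with vertex set $[j]$, direct expansion and M\"obius inversion give
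$$\alpha_S(t)=\sum_{S'\supset S}(-p)^{|S'\setminus S|}h_{S'}t_{S'},\qquad h_St_S=\sum_{S'\supset S}p^{|S'\setminus S|}\alpha_{S'}(t).$$
The sums are over graphs $S'$ on $[j]$, all of which are connected. Each sum has at most $2^{k^2}$ terms, and \eqref{norms} follows.
\end{proof}

\subsection{Overlapping Copies}

Call a quadruple $(S_1,S_2,S_3,S_4)$ of edge sets \emph{covered} if every edge of the union lies in at least two of them. Every vertex of the union then also lies in at least two. All our variance computations use the following observation.

\begin{lem}\label{pairing}
Let $(S_1,\dots,S_4)$ be covered, and let $U$ be the set of vertices lying in at least three of the $S_i$.
\begin{enumerate}
\item[(a)] If each graph $S_i-U$ is nonempty and connected, then the indices split into two pairs, such that paired graphs have the same vertices outside $U$ and the same edges with an endpoint outside $U$.
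\item[(b)] If each $S_i$ is connected, $S_1$ shares a vertex with $S_2$, and $S_1\cup S_2$ shares a vertex with $S_3\cup S_4$, then $U\ne\varnothing$.
\end{enumerate}
\end{lem}

\begin{proof}
A vertex $v$ of $S_i-U$ lies in exactly one other graph $S_j$. Every edge of $S_i$ at $v$ must then lie in $S_j$. So adjacent vertices of $S_i-U$ give the same $j$, and by connectivity all vertices of $S_i-U$ do. The same argument with $i$ and $j$ exchanged proves (a).

If $U$ were empty in (b), then $S_1$ would be paired with $S_2$. Each vertex of $S_1\cup S_2$ would lie in both, and hence in neither $S_3$ nor $S_4$, a contradiction.
\end{proof}

\section{Estimating the Characteristic Function of $W$}\label{chfsection}

\subsection{Bounds for Small $t$}

\begin{proof}[Proof of Lemma \ref{low}]
For $\theta\in(0,1)$, Gaussian integration by parts gives
$$\frac d{d\theta}\E f\big(\sqrt\theta\,W+\sqrt{1-\theta}\,Z\big)=\frac12\sum_F\E\big[W_Fg_F(W)-\partial_Fg_F(W)\big],$$
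where $g_F(u):=\theta^{-1/2}\E(\partial_Ff)(\sqrt\theta\,u+\sqrt{1-\theta}\,Z)$. The first and second partial derivatives of $g_F$ are bounded by $1$. Since $M\lesssim 1$, it suffices to show that each summand has absolute value $\lesssim n^{-1/2}$.

For a function $\phi$ of the graph, let $D_e\phi:=\sqrt{p(1-p)}\,(\phi|_{x_e=1}-\phi|_{x_e=0})$. Then $D_e\chi_S$ is $\chi_{S\setminus e}$ if $e\in S$, and is $0$ otherwise. So $e(F)W_F=\sum_e\chi_eD_eW_F$, and
$$\E[W_Fg_F(W)]=\frac1{e(F)}\sum_e\E\big[D_eW_F\cdot D_e(g_F(W))\big].$$
By Taylor's theorem, $|D_e(g_F(W))-\nabla g_F(W)\cdot D_eW|\lesssim|D_eW|^2$. We have $\E(D_eW_{F'})^2=e(F')/\binom n2$, so \eqref{hyper} gives $\sum_e\E|D_eW|^3\lesssim1/n$. Therefore
$$\Big|\E[W_Fg_F(W)]-\sum_{F'}\E\big[\Gamma_{FF'}\,\partial_{F'}g_F(W)\big]\Big|\lesssim\frac1n,\qquad\Gamma_{FF'}:=\frac1{e(F)}\sum_eD_eW_F\,D_eW_{F'}.$$
By orthonormality, $\E\Gamma_{FF'}$ is $1$ if $F=F'$ and $0$ otherwise. It remains to show that $\Var(\Gamma_{FF'})\lesssim1/n$.

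Put $v:=v(F)+v(F')$. Up to a factor $\lesssim n^{-v}$, the variance is the sum of
$$\Cov\big(\chi_{S_1\setminus e}\chi_{S_2\setminus e},\ \chi_{S_3\setminus e'}\chi_{S_4\setminus e'}\big)$$
over copies $S_1,S_3$ of $F$, copies $S_2,S_4$ of $F'$, and edges $e\in S_1\cap S_2$, $e'\in S_3\cap S_4$. A term vanishes unless the quadruple is covered and $S_1\cup S_2$ meets $S_3\cup S_4$. In that case Lemma \ref{pairing}(b) gives a vertex in three of the graphs, so their union has at most $v-1$ vertices. There are $\lesssim n^{v-1}$ such terms, each of absolute value $\lesssim1$.
\end{proof}

\subsection{Bounds for Large $t$}

We first build the probability space of Lemma \ref{high}. A \emph{type} is a pair $(T,s)$, where $T$ is a tree with vertex set $[r]$ for some $2\le r\le k$, and $s$ is a power of two with $1\le s\le nL^{-12}$. Its \emph{scale} is
$$\rho:=(s/n)^{r/2}.$$
A \emph{gadget} of this type consists of $r$ disjoint $s$-subsets of $[n]$, called \emph{cells} and indexed by $[r]$. For each edge $ij$ of $T$, the gadget has a \emph{bundle}, which is the set of all $s^2$ pairs between cells $i$ and $j$.

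Fix $L$ gadgets of every type, all vertex disjoint from one another. The number of types is $\lesssim\log n$, so there are at most $2^{-k}L^2$ gadgets in total, and they fit into $[n]$. The bundles are the edges of a forest whose vertices are the cells.

Let $x,x'$ be the edge indicator vectors of two independent samples of $G(n,p)$. Independently, give each bundle $b$ a uniform sign $y_b$. Define $G$ to agree with $x'$ on the bundles with $y_b=-1$, and with $x$ on all other pairs. Then $G$ has law $G(n,p)$. Expand its vector $W$ in the signs:
$$W=\sum_Iy^IV_I,\qquad y^I:=\prod_{b\in I}y_b.$$
Here $I$ runs over sets of bundles, and $V_I=(V_{I,F})_{F\in\cC}$ depends only on $(x,x')$. We identify a gadget $a$ with its set of bundles, which defines $V_a$.

Let $J(S)$ be the set of bundles that contain an edge of $S$, and let $S_0$ be the part of $S$ lying in no bundle. Then
$$\chi_S(G)=\chi_{S_0}(x)\prod_{b\in J(S)}\Big(\frac{\chi_{S\cap b}(x)+\chi_{S\cap b}(x')}2+y_b\,\frac{\chi_{S\cap b}(x)-\chi_{S\cap b}(x')}2\Big).$$
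Let $\xi_{I,S}$ be the coefficient of $y^I$ here. It is zero unless $I\subset J(S)$. In that case it is an average, with signs, of $2^{|J(S)|}$ distinct basis functions of $(x,x')$. Each of these contains exactly one of $\chi_e(x),\chi_e(x')$ for each $e\in S$, and no other factor. So the $\xi_{I,S}$ are orthogonal for different $S$, and
\begin{equation}\label{second}
\E V_{I,F}V_{I,F'}=0\quad(F\ne F'),\qquad\E V_{I,F}^2=\frac1{N_F}\sum_{S\cong F:\ J(S)\supset I}2^{-|J(S)|}.
\end{equation}
If $J(S)\supset I$, then $S$ has a vertex in every cell touched by $I$. Hence
\begin{equation}\label{upper}
V_{I,F}=0\ \text{ if $I$ touches more than $v(F)$ cells},\qquad\E|V_I|^2\lesssim\prod_{\text{cells $C$ touched by }I}\frac{|C|}n.
\end{equation}
Suppose that $a$ has type $(T,s)$ and that $F$ contains a copy of $T$. There are $\gtrsim s^rn^{v(F)-r}$ embeddings of $F$ that send the vertices of this copy into the corresponding cells of $a$. Each copy of $F$ comes from at most $k!$ embeddings, so
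\begin{equation}\label{lower}
\E V_{a,F}^2\gtrsim\rho^2.
\end{equation}

The bundles of type $(T,s)$ fall into $r-1$ \emph{groups} of $L$ bundles, one group for each edge of $T$. Let $\cI=\cI(T,s)$ be the family of all sets of bundles that meet each of these groups, other than the $L$ gadgets of this type. Members of $\cI$ may contain bundles of other types.

Every $I\in\cI$ touches at least $r+1$ cells. Indeed, $I$ is a forest with at least $r-1$ edges. If it touched only $r$ cells, it would be a tree with one bundle from each group, and so would be a gadget of this type.

\begin{claim}\label{goodevent}
With probability at least $1-n^{-\beta}$, the pair $(x,x')$ has the following properties for every type $(T,s)$. Here $a$ runs over the gadgets of that type.
\begin{enumerate}
\item[(E1)] $|V_a|\le L^{1/10}\rho$ for every $a$.
\item[(E2)] $\big|\sum_a(V_{a,F}V_{a,F'}-\E V_{a,F}V_{a,F'})\big|\le L^{3/5}\rho^2$ for all $F,F'\in\cC$.
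\item[(E3)] $\sum_{I\in\cI}|V_I|\le\rho/L$.
\item[(E4)] If $s=1$, then every ordered pair of graphs on $[r]$ is induced by $(x,x')$ on at least $L/(2B)$ of the gadgets.
\end{enumerate}
\end{claim}

Let $\cE$ be this event. It depends on neither $t$ nor $y$. For $t\in\R^\cC$ put
$$\tau_r:=\Big(\sum_{v(F)\ge r}t_F^2\Big)^{1/2},$$
so that $\tau_2=|t|$ and $\tau_{k+1}=0$.

\begin{claim}\label{goodbound}
Suppose $(x,x')\in\cE$. Let $(T,s)$ be a type with $\tau_{r+1}\rho\le1$, and put $d:=r-1$. Then
$$\big|\E_ye^{it\cdot W}\big|^{2^d}\le\exp(e^k-\Theta),\qquad\Theta:=2^{-d}\sum_a\big(1-\cos(2^d\,t\cdot V_a)\big),$$
where $a$ runs over the gadgets of this type.
\end{claim}

We prove the lemma first and the claims afterwards.

\begin{proof}[Proof of Lemma \ref{high}]
Fix $(x,x')\in\cE$ and $t\in\cD$ with $|t|\ge L^{14}$. We will find a type with $\tau_{r+1}\rho\le1$ and $\Theta\gtrsim L^{3/5}$. Claim \ref{goodbound} then gives $|\E_ye^{it\cdot W}|\le e^{-\sqrt L}$, and averaging over $(x,x')$ proves the lemma.

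Let $r$ be the largest integer in $[2,k]$ with $\tau_r\ge L^{7r}$. It exists because $\tau_2\ge L^{14}$.

\medskip\noindent\emph{Case 1: $\tau_rn^{-r/2}\le L^{-1/5}$.}
Let $s$ be the largest power of two with $\tau_r(s/n)^{r/2}\le L^{-1/5}$. Then $1\le s\le n\tau_r^{-2/r}\le nL^{-14}$. Choose $F$ with $v(F)\ge r$ and $t_F^2\ge\tau_r^2/M$. Since $F$ is connected, it contains a tree $T$ on $r$ vertices. For the type $(T,s)$ we have
$$2^{-r/2}L^{-1/5}\le\tau_r\rho\le L^{-1/5},$$
and in particular $\tau_{r+1}\rho\le1$. By \eqref{upper}, $V_a$ is supported on graphs with at least $r$ vertices. So (E1) gives $|2^dt\cdot V_a|\le2^dL^{-1/10}\le1$, and hence $\Theta\gtrsim\sum_a(t\cdot V_a)^2$. By (E2), \eqref{second} and \eqref{lower},
$$\sum_a(t\cdot V_a)^2\ge t_F^2\sum_a\E V_{a,F}^2-M\tau_r^2L^{3/5}\rho^2\gtrsim L\tau_r^2\rho^2\gtrsim L^{3/5}.$$

\medskip\noindent\emph{Case 2: $\tau_rn^{-r/2}>L^{-1/5}$.}
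Take $s=1$, so that $\rho=n^{-r/2}$. Since $r$ is maximal and $L^{11}\le n^{1/4}$,
\begin{equation}\label{highlevels}
\tau_{r+1}\rho\le L^{7(r+1)}n^{-r/2}\le n^{-1/2}.
\end{equation}
Hence $|t^{(r)}|\rho\ge L^{-1/5}/2$. By \eqref{norms}, and because $t\in\cD$, there is a connected graph $S$ on $[r]$ with
$$L^{-1/5}\lesssim|\alpha_S(t)|\le\pi.$$
Let $T$ be a spanning tree of $S$, and identify the vertices of a gadget $a$ of type $(T,1)$ with $[r]$.

Every monomial of $t^{(r)}\cdot W^{(r)}$ spans at most $r$ vertices. It contributes to the coefficient of $y^a$ only if it contains $T$. Its other edges then lie inside the gadget and belong to no bundle. Therefore
$$2^d\,t^{(r)}\cdot V_a^{(r)}=Q(x)\prod_{e\in T}(x_e-x'_e),\qquad Q(x):=\sum_{T\subset S'\subset\binom{[r]}2}\alpha_{S'}(t)\,x^{S'\setminus T}.$$
By M\"obius inversion, $\alpha_S(t)$ is a signed sum of at most $2^{k^2}$ values of $Q$ at $0/1$ points. The distance from $\alpha_S(t)$ to $2\pi\Z$ is $|\alpha_S(t)|$. So at one of these points the value of $Q$ has distance $\gtrsim L^{-1/5}$ from $2\pi\Z$.

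By (E4), there are at least $L/(2B)$ gadgets on which $x$ agrees with this point off $T$, and on which $x_e=1$ and $x'_e=0$ for all $e\in T$. By (E1) and \eqref{highlevels}, the graphs with more than $r$ vertices contribute at most $2^dL^{1/10}n^{-1/2}\le n^{-1/3}$ to $2^dt\cdot V_a$. Those with fewer than $r$ vertices contribute nothing. So each of these gadgets has $1-\cos(2^dt\cdot V_a)\gtrsim L^{-2/5}$, and again $\Theta\gtrsim L^{3/5}$.
\end{proof}

\subsubsection{Proof of Claims \ref{goodevent} and \ref{goodbound}}

\begin{proof}[Proof of Claim \ref{goodevent}]
There are fewer than $n$ conditions in total. We show that each fails with probability at most $n^{-\beta-1}$.

Condition (E1) follows from \eqref{upper}, \eqref{hyper} and \eqref{markov}. For (E4), the gadgets induce a given pair of graphs independently, each with probability at least $1/B$. By the Chernoff bound, the failure probability is at most $e^{-L/(8B)}$.

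For (E3), suppose that $I\in\cI$ touches $r+j$ cells, where $j\ge1$. Since $I$ is a forest with at least $r-1$ edges, it has at most $j+1$ components. Each component is a subset of one gadget, so there are at most $L^{2(j+1)}$ such sets $I$. At least $r$ of the touched cells have size $s$, because $I$ contains $r-1$ bundles of type $(T,s)$. All cells have size at most $nL^{-12}$. So \eqref{upper}, \eqref{hyper} and Minkowski's inequality give
$$\Big\|\sum_{I\in\cI}|V_I|\Big\|_q\lesssim\sum_{j\ge1}L^{2(j+1)}\rho L^{-6j}\le2\rho L^{-2}.$$
Now apply \eqref{markov}.

For (E2), the sum is a polynomial of degree at most $k^2$. By \eqref{hyper} and \eqref{markov}, it suffices to show that its variance is $\lesssim L\rho^4$. Each summand has variance $\lesssim\rho^4$, by \eqref{upper} and \eqref{hyper}. So it is enough to prove that for distinct gadgets $a,a'$ of this type,
\begin{equation}\label{cov}
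\big|\Cov(V_{a,F}V_{a,F'},\ V_{a',F}V_{a',F'})\big|\lesssim\rho^4\sqrt{s/n}\le\rho^4L^{-6}.
\end{equation}

Put $v:=v(F)+v(F')$. Up to a factor $\lesssim n^{-v}$, this covariance is the sum of
$$\Cov(\xi_{a,S_1}\xi_{a,S_2},\ \xi_{a',S_3}\xi_{a',S_4})$$
over copies $S_1,S_3$ of $F$ and $S_2,S_4$ of $F'$. Each term has absolute value $\lesssim1$. In a nonzero term the quadruple is covered, $S_1\cup S_2$ meets $S_3\cup S_4$, and each $S_i$ has a vertex in every cell of its gadget.

To count such quadruples, mark in each $S_i$ one vertex from each cell of its gadget. An \emph{incidence} is a pair $(i,u)$ with $u$ a vertex of $S_i$. Give it weight $\sqrt s$ if $u$ is marked in $S_i$, and weight $\sqrt n$ otherwise. The product of all the weights is $s^{2r}n^{v-2r}=\rho^4n^v$.

There are $\lesssim1$ patterns of overlaps and marks, where a mark records its cell. Fix one. A vertex of the union can be chosen in at most $s$ ways if it has a marked incidence, and in at most $n$ ways otherwise. It has at least two incidences, so this number is at most the product of their weights. We gain a further factor $\sqrt{s/n}$ if the vertex has both a marked and an unmarked incidence, or has at least three unmarked incidences.

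Some vertex gives this gain. To see this, suppose otherwise. A vertex has at most two marked incidences, since $a$ and $a'$ are disjoint. So every vertex lies in exactly two of the graphs, and every marked vertex of $S_1$ is also marked in $S_2$. This contradicts Lemma \ref{pairing}(b). Hence there are $\lesssim\rho^4n^v\sqrt{s/n}$ nonzero terms, which proves \eqref{cov}.
\end{proof}

\begin{proof}[Proof of Claim \ref{goodbound}]
Fix the signs of all bundles of other types; our bound will be uniform in them. Apply \eqref{decouple} to $\phi=t\cdot W$, with $Y_1,\dots,Y_d$ the signs in the $d$ groups. We have $\Delta y^I=0$ unless $I$ meets every group. So
$$\Delta\phi=\sum_a2^d(t\cdot V_a)\,\eta_a+Y,\qquad\eta_a:=\prod_{b\in a}\frac{y_b^0-y_b^1}2,\qquad Y:=\sum_{I\in\cI}(t\cdot V_I)\,\Delta y^I.$$
The $\eta_a$ are independent and symmetric, take values in $\{0,\pm1\}$, and are nonzero with probability $2^{-d}$. Thus
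$$\E\exp\big(i2^d(t\cdot V_a)\eta_a\big)=1-\theta_a,\qquad\theta_a:=2^{-d}\big(1-\cos(2^dt\cdot V_a)\big)\in[0,1].$$

Regard $Y$ as a polynomial in the signs $y_b^0,y_b^1$. By \eqref{upper}, a set $I$ with $V_I\ne0$ is a forest on at most $k$ cells, so $Y$ has degree less than $k$. For $I\in\cI$, the vector $V_I$ is supported on graphs with at least $r+1$ vertices. So by (E3), the absolute values of the coefficients of $Y$ sum to at most $2^d\tau_{r+1}\rho/L\le1$.

The absolute values of the coefficients of $Y^j$ therefore also sum to at most $1$, and each monomial of $Y^j$ involves at most $jk$ gadgets. Multiply such a monomial by $e^{i(\Delta\phi-Y)}$ and take the expectation. Every gadget not involved contributes an independent factor $1-\theta_a\le e^{-\theta_a}$, so the result has absolute value at most $e^{jk-\Theta}$. Expanding $e^{iY}$ in its power series gives
$$\big|\E e^{i\Delta\phi}\big|\le\sum_{j\ge0}\frac{e^{jk-\Theta}}{j!}=\exp(e^k-\Theta),$$
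as required.
\end{proof}

\section{Larger Subgraph Counts in $G(n,p)$}\label{largesection}

In this section $p$ is fixed, $n\to\infty$, and we drop the conventions of Section \ref{params}. Let
$$m_k:=2^{\binom k2}/k!.$$
There are $(1+o(1))m_k$ unlabelled graphs on $k$ vertices, and almost all of them are connected \cite[Chapter 9]{HP}. Adding isolated vertices embeds $\cC$ into this set, so $M=(1+o(1))m_k$ as $k\to\infty$.

Let $k_0$ be the least $k$ with $m_k\ge n^2$. Since $\log_2m_k=\frac12(k-\log_2k)^2+O(k)$, we have
$$k_0=2\sqrt{\log_2n}+\log_2k_0+O(1)=k_*+O(1).$$

\subsection{Failure of the Gaussian Law and the Entropy Threshold}

\begin{prop}\label{fail}
For $k=k_0$ we have $\sum_z|\Pr[X=z]-\nu(z)|\ge1-o(1)$.
\end{prop}

\begin{proof}
For large $n$ every $h_F$ is at most $1$, so $\nu(z)\le(2\pi)^{-M/2}\le2^{-n^2}$ for all $z$. The vector $X$ takes at most $2^{\binom n2}$ values. So the sum of $\nu$ over the support of $X$ is $o(1)$.
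\end{proof}

For Theorem \ref{entropy}, we hide a set of pairs and show that almost all of them can be read off from $X$ and the rest of the graph.

\begin{lem}\label{decode}
Fix $\eta\in(0,1)$ and let $k$ be of order $\sqrt{\log n}$. Let $R$ be a set of $\lceil\eta n\rceil$ vertices, and let $P$ be a nonempty set of pairs inside $[n]\setminus R$ with $|P|\le(\eta/2)^km_k$. Then
$$\Ent(X)\ge(1-o(1))\,|P|\Ent(G)\Big/\binom n2.$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{entropy}]
The entropy of $X$ is nondecreasing in $k$, and $m_{k+1}/m_k=2^k/(k+1)$. Since $0\le X_F\le n^k$,
\begin{equation}\label{count}
\Ent(X)=O(m_k\,k\log n).
\end{equation}
For $k=k_0-2$ we have $m_k\le2^{-k}(k+1)n^2$ and $\log n=O(k^2)$, so \eqref{count} is $o(n^2)$. This proves the first limit.

Next let $k=k_0+j$ for a fixed $j\ge3$. Then $m_k\ge2^{(j-o(1))k}n^2$. So Lemma \ref{decode} applies with $\eta=2^{2-j}$ and with $P$ the set of all pairs inside $[n]\setminus R$. It gives
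$$\Ent(X)/\Ent(G)\ge(1-2^{2-j})^2-o(1).$$
Since $j$ is arbitrary, this proves the second limit.

Finally, if $k=(\alpha+o(1))\sqrt{\log_2n}$ with $0<\alpha\le2$, then $m_k=n^{\alpha^2/2+o(1)}$. The upper bound follows from \eqref{count}. For the lower bound, apply Lemma \ref{decode} with $\eta=1/2$ and $|P|=\min\big(\lfloor4^{-k}m_k\rfloor,\binom{\lfloor n/2\rfloor}2\big)$.
\end{proof}

\subsection{Decoding Hidden Edges}

We use only the counts of graphs that are highly connected and far from symmetric. Put $\kappa:=\lfloor k^{1/3}\rfloor$.

\begin{claim}\label{family}
For large $k$ there is a family $\cF$ of at least $2^{-o(k)}m_k$ graphs on $[k]$ with the following properties.
\begin{enumerate}
\item[(a)] Every $F\in\cF$ contains the edge $12$, and any two of its vertices have at least $\kappa$ common neighbors.
\item[(b)] If $F,F'\in\cF$ and a permutation $\pi$ of $[k]$ satisfy $|F\triangle\pi F'|\le\kappa^2$, then $F=F'$ and $\pi$ is the identity.
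\end{enumerate}
\end{claim}

\begin{proof}[Proof of Lemma \ref{decode}]
Let $m:=|\cF|$ and fix $uv\in P$. By (b), a copy in $K_n$ of a member of $\cF$ determines both the member and the embedding. Let $\cS$ be the set of such copies whose embedding sends $1$ to $u$, $2$ to $v$, and all other vertices into $R$. Let $\cT$ be the set of all copies of members of $\cF$ that have an edge in $P$. Note that $\cS\subset\cT$. Define
$$Q:=\sum_{F\in\cF}\Big(\sum_{S\in\cS,\ S\cong F}\chi_{S\setminus uv}\Big)\Big(\sum_{S'\in\cT,\ S'\cong F}\chi_{S'}\Big).$$
The first factor involves only pairs outside $P$. The second is $\sqrt{N_F}\,W_F$ minus a function of the pairs outside $P$. So $Q$ is determined by $X$ and $(x_e)_{e\notin P}$.

We show that $Q$ has the same sign as $\chi_{uv}$ with probability $1-o(1)$, uniformly in $uv$. Write
$$\chi_{uv}Q=Q_0+Q_1,\qquad Q_0:=\sum_{S\in\cS}\chi_S^2,\qquad Q_1:=\sum_{\substack{S\in\cS,\ S'\in\cT\\ S'\cong S,\ S'\ne S}}\chi_S\chi_{S'}.$$

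First consider $Q_0$. With probability $1-o(1)$, all sets $A\subset A'\subset[n]$ with $|A'|\le k$ satisfy
$$\sum_{b\in R\setminus A'}\ \prod_{a\in A}\chi_{ab}^2\ge(1-1/k)|R|.$$
Indeed, the summands are independent, have mean $1$, and lie between $0$ and $\lambda^{-k}=n^{o(1)}$. By Hoeffding's inequality each of these $n^{O(k)}$ conditions fails with probability at most $\exp(-n^{1-o(1)})$. When they all hold, summing over the images of $k,k-1,\dots,3$ in turn gives
\begin{equation}\label{signal}
Q_0\ge\lambda m|R|^{k-2}/3.
\end{equation}

Now consider $Q_1$. Its second moment is the sum of $\E[\chi_{S_1}\chi_{S_2}\chi_{S_3}\chi_{S_4}]$, where $(S_1,S_2)$ and $(S_3,S_4)$ index terms of $Q_1$. Only covered quadruples contribute. Let $U$ be the set of vertices in at least three of the graphs.

If $|U|\ge\kappa$, then the union has at most $2k-\kappa/2$ vertices. Since $k^2=O(\log n)$ and $\kappa\to\infty$, these terms contribute at most
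$$m^2(4k)^{4k}\lambda^{-k^2}n^{2k-\kappa/2}\le n^{2k-10}.$$

If $|U|<\kappa$, then by (a) each $S_i-U$ is connected, and every vertex of $S_i$ has a neighbor outside $U$. So the graphs paired by Lemma \ref{pairing}(a) have the same vertex set and differ only inside $U$. By (b) they are equal. As $S_1\ne S_2$, it follows that $\{S_3,S_4\}=\{S_1,S_2\}$. The common edges of $S_1$ and $S_2$ lie inside $U$, so the term equals $\E[\chi_{S_1}^2\chi_{S_2}^2]\le\lambda^{-\kappa^2}=2^{o(k)}$. There are at most $m|R|^{k-2}$ choices of $S_1$, and then at most $k^2|P|n^{k-2}$ choices of $S_2$. Altogether,
$$\E Q_1^2\le2^{o(k)}\,m\,|P|\,|R|^{k-2}n^{k-2}.$$

By \eqref{signal} and Markov's inequality,
$$\Pr\big[|Q_1|\ge Q_0\big]\le o(1)+2^{o(k)}\frac{|P|}{\eta^km}\le o(1)+2^{-k+o(k)}=o(1).$$
So each $x_{uv}$ with $uv\in P$ can be guessed from $X$ and $(x_e)_{e\notin P}$ with error probability $o(1)$. By Fano's inequality and subadditivity, the entropy of $(x_e)_{e\in P}$ given these data is $o(|P|)$. Given only $(x_e)_{e\notin P}$, it is $|P|\Ent(G)/\binom n2$. The difference is at most $\Ent(X)$.
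\end{proof}

\begin{proof}[Proof of Claim \ref{family}]
We adapt the usual proof that random graphs are asymmetric. Let $F$ be a uniformly random graph on $[k]$. By the Chernoff bound, it satisfies (a) with probability $1/2-o(1)$.

A permutation $\pi$ that moves $j\ge2$ vertices moves at least $j(k-2)/2$ pairs. So the $\mathbb F_2$-linear map $F\mapsto F\triangle\pi F$ has rank at least $j(k-2)/4$. There are at most $k^{2\kappa^2}=2^{o(k)}$ edge sets of size at most $\kappa^2$. Hence the probability that $|F\triangle\pi F|\le\kappa^2$ for some $\pi$ other than the identity is at most
$$2^{o(k)}\sum_{j\ge2}k^j2^{-j(k-2)/4}=o(1).$$
Thus at least $2^{\binom k2}/3$ graphs satisfy both (a) and the case $F=F'$ of (b). Choose $\cF$ greedily among them. Each choice excludes at most $k!\,k^{2\kappa^2}$ graphs, which gives the stated size.
\end{proof}

\begin{thebibliography}{CHZ26}

\bibitem[AM23]{AM} P. Ara\'ujo and L. Mattos. Local central limit theorem for triangle counts in sparse random graphs. arXiv:2307.09446.

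\bibitem[Ber16]{Ber16} R. Berkowitz. A quantitative local limit theorem for triangles in random graphs. arXiv:1610.01281.

\bibitem[Ber18]{Ber18} R. Berkowitz. A local limit theorem for cliques in $G(n,p)$. arXiv:1811.03527.

\bibitem[CHZ26]{CHZ} A. Cohen Antonir, I. Hoshen and M. Zhukovskii. A local central limit theorem for clique counts in sparse random graphs. arXiv:2608.16882.

\bibitem[DPZ23]{DPZ} Y. Demidovich, Y. Panichkin and M. Zhukovskii. Reconstruction of graph colourings. arXiv:2308.01671.

\bibitem[GK16]{GK} J. Gilmer and S. Kopparty. A local central limit theorem for triangles in a random graph. \emph{Random Structures \& Algorithms} 48 (2016), 732--750.

\bibitem[HP73]{HP} F. Harary and E. M. Palmer. \emph{Graphical Enumeration}. Academic Press, 1973.

\bibitem[Jan94]{Jan} S. Janson. Orthogonal decompositions and functional limit theorems for random graph statistics. \emph{Mem. Amer. Math. Soc.} 111 (1994), no. 534.

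\bibitem[JN91]{JN} S. Janson and K. Nowicki. The asymptotic distributions of generalized $U$-statistics with applications to random graphs. \emph{Probab. Theory Related Fields} 90 (1991), 341--375.

\bibitem[KK13]{KK} P. G. Kolaitis and S. Kopparty. Random graphs and the parity quantifier. \emph{J. ACM} 60 (2013), no. 5.

\bibitem[M\"ul76]{Mul} V. M\"uller. Probabilistic reconstruction from subgraphs. \emph{Comment. Math. Univ. Carolinae} 17 (1976), 709--719.

\bibitem[O'D14]{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[RR15]{RR} A. R\"ollin and N. Ross. Local limit theorems via Landau--Kolmogorov inequalities. \emph{Bernoulli} 21 (2015), 851--880.

\bibitem[Ruc88]{Ruc} A. Ruci\'nski. When are small subgraphs of a random graph normally distributed? \emph{Probab. Theory Related Fields} 78 (1988), 1--10.

\bibitem[SS22]{SS} A. Sah and M. Sawhney. Local limit theorems for subgraph counts. \emph{J. London Math. Soc.} 105 (2022). arXiv:2006.11369.

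\bibitem[SSZ24]{SSZ} A. Sah, M. Sawhney and D. G. Zhu. Local limit theorem for joint subgraph counts. arXiv:2412.09535.

\bibitem[Whi32]{Whi} H. Whitney. The coloring of graphs. \emph{Ann. of Math.} 33 (1932), 688--718.

\end{thebibliography}
\end{document}
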